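\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\title[Wave Functions with Prescribed Density and Current]{Fermionic Wave Functions with \\ Prescribed Density and Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Example}[Def]{Example}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\QEDrem}{\ \hfill $\Diamond$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

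\begin{abstract}
We determine all pairs of a density~$\rho$ and a paramagnetic current~$j$ on~$\R^3$ which
belong to a fermionic wave function of finite kinetic energy. For every particle number~$N \geq 2$,
the necessary and sufficient conditions are that~$\sqrt{\rho} \in H^1$, that~$|j|^2/\rho$ is integrable,
and that~$\curl j$ lies in the Hardy space~$\Ha$. A single Slater determinant suffices if~$N \geq 38$.
The least kinetic energy of an ensemble is determined up to universal factors.
For the regular currents studied by Lieb and Schrader, a determinant is constructed for every~$N \geq 3$.
This settles the case of three particles, which they left open.
\end{abstract}

\maketitle
\tableofcontents

Current density functional theory describes electrons in a magnetic field by their density and their
paramagnetic current~\cite{VR}. In order to know the domain of the functionals of this theory, one must
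know which pairs of a density and a current come from a wave function. The purpose of this article
is to answer this question. Our approach is borrowed from Finster's work on causal variational
principles~\cite{F}: we replace the wave functions by their local correlation matrices and treat orthonormality as a
condition on a push-forward measure. For regular currents, this solves the three-particle
problem of Lieb and Schrader (Chapter~\ref{sec1}). Together with a decomposition of the curl of the current
into finitely many Jacobians, it gives conditions which are necessary and sufficient, with no regularity
assumption (Chapter~\ref{sec2}). Two counter examples show that the number three cannot be
lowered and that the Hardy space cannot be replaced by~$L^1$.

\section{Slater Determinants for Regular Currents} \label{sec1}
\subsection{Introduction and Basic Definitions}
By an {\em{$N$-particle wave function}} we mean an antisymmetric function~$\Psi \in H^1((\R^3)^N, \C)$
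of $L^2$-norm one (for spin see Section~\ref{sec26}). Writing its argument as~$(x,y) \in \R^3 \times \R^{3N-3}$,
we associate to it
\beq \label{rjT}
\boxed{ \quad \begin{aligned}
&\text{the density} & \rho(x) &= N \int |\Psi(x,y)|^2\, dy \\
&\text{the current} & j(x) &= N \im \int \overline{\Psi(x,y)}\, \nabla_x \Psi(x,y)\, dy \\
&\text{the kinetic energy} & T[\Psi] &= \int |\nabla \Psi|^2 \:.
\end{aligned} \quad }
\eeq
We then say that~$\Psi$ {\em{represents}} the pair~$(\rho, j)$. If~$\Psi$ is the {\em{Slater determinant}}
of orthonormal orbitals~$\phi_1, \ldots, \phi_N \in H^1(\R^3)$, these quantities become
\beq \label{orb}
\rho = \sum_l |\phi_l|^2\:, \qquad j = \sum_l \im \big( \overline{\phi_l}\, \nabla \phi_l \big)\:, \qquad
T = \sum_l \int |\nabla \phi_l|^2\:.
\eeq
Throughout we use the abbreviations
\[ u = \sqrt{\rho} \qquad \text{and} \qquad W = \int |\nabla u|^2 \:. \]
The field~$v=j/\rho$ is the {\em{velocity}}, and~$w = \curl v$ is the {\em{vorticity}}.
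The letter~$C$ denotes universal constants, whereas~$C_N$ may depend on~$N$ but on nothing else.

If the current is disregarded, the situation is simple: a function~$\rho \geq 0$ with integral~$N$ is the density
of a wave function if and only if~$u \in H^1(\R^3)$, and the wave function can be chosen as a
determinant~\cite{H, L}. Once the current is prescribed as well, three questions arise:
\begin{itemize}
\item Which pairs~$(\rho, j)$ are represented by a wave function?
\item When can this wave function be chosen as a determinant?
\item How much kinetic energy is needed?
\end{itemize}
In this chapter we study them for the following class of velocities.

\begin{Def} A vector field~$v \in L^2_\loc(\R^3, \R^3)$ is {\bf{regular}} if~$w=\curl v$ is continuously
differentiable and
\[ [w]_i := \int_{-\infty}^\infty \:\sup_{x_1, x_2} |\nabla^i w(x_1,x_2,x_3)| \:dx_3 < \infty
\qquad \text{for~$i=0,1$}\:. \]
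\end{Def}

\begin{Thm} \label{thm1}
Let~$N \geq 3$, and let~$\rho \geq 0$ satisfy~$\int \rho = N$ and~$\sqrt{\rho} \in H^1(\R^3)$.
Then for every regular~$v$ with~$\int \rho\, |v|^2 < \infty$, the pair~$(\rho, \rho v)$ is represented by
a Slater determinant~$\Psi$ with
\beq \label{Tbound1}
T[\Psi] \leq \int \rho\, |v|^2 + C_N \Big( W + [w]_0^2 + [w]_1 \Big) .
\eeq
\end{Thm}

Let us compare this theorem with the work of Lieb and Schrader~\cite{LS}. They construct determinants
for every~$N$ if~$w=0$, and for~$N \geq 4$ if~$w$ and~$\nabla w$ are bounded by a multiple
of~$\prod_i (1+x_i^2)^{-(1+\varepsilon)/2}$ with~$\varepsilon>0$. All these velocities are regular in our sense.
For~$w \neq 0$ their orbitals are made orthogonal with the theorem of Lazarev and Lieb~\cite{LL}, and no bound for
the energy is obtained. The case~$N=3$ is left open in~\cite{LS}; see also the discussion in~\cite{TKH}.
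Theorem~\ref{thm1} settles this case and supplies an energy bound for all~$N \geq 3$.
For~$N=2$, a counter example is given in~\cite{LS} under a smoothness assumption on the orbitals.
In Section~\ref{sec15} we give one which excludes all orbitals of finite energy.

\subsection{Local Correlation Matrices and Clebsch Variables} \label{sec12}
Following~\cite[Section~3.2]{F}, we describe the orbitals by their {\em{local correlation matrices}}
\[ F(x)_{lm} = \phi_l(x)\, \overline{\phi_m(x)} \:. \]
These matrices determine the orbitals up to a common local phase~$e^{i \theta(x)}$. Such a phase changes the
velocity by~$\nabla \theta$. Thus the vorticity is a property of~$F$, while the gradient part of the velocity
can be fitted afterwards. Orthonormality turns into the {\em{identity constraint}}
\beq \label{idc}
\int_{\R^3} F(x)\, dx = \mathbf{1}_{\C^N}\:.
\eeq
The observation which we take from~\cite[Section~2.3]{F} is that~\eqref{idc} involves only the first moment of
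the push-forward measure, in our case the distribution of~$F/\rho$ under~$\rho\, dx$.
We will therefore first find a mapping with the correct vorticity. Then we move its push-forward measure, by a
transformation of the target which preserves the vorticity, until the first moment is correct.

To this end, we set~$n=N-1$ and work with orbitals of the form
\beq \label{ansatz}
\phi_l = u\, \sqrt{p_l}\: e^{i \beta_l}\, \zeta \qquad \text{with} \qquad
p_l>0\:, \quad \sum_{l=1}^N p_l = 1\:, \quad \beta_N=0\:, \quad |\zeta|=1\:.
\eeq
Writing~$a \cdot \nabla b = \sum_l a_l \nabla b_l$ for vector-valued functions, we have
\beq \label{Fv}
F_{lm} = \rho\, \sqrt{p_l\, p_m}\: e^{i (\beta_l - \beta_m)} \:, \qquad
v = \im \big( \overline{\zeta}\, \nabla \zeta \big) + p \cdot \nabla \beta \:.
\eeq
In the language of fluid dynamics, the pairs~$(p_l, \beta_l)$ are {\em{Clebsch variables}} for~$v$.
The velocity~$v$ is the mean of the vectors~$\im (\overline{\zeta} \nabla \zeta) + \nabla \beta_l$ with weights~$p_l$,
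and their variance is at most~$\sum_l p_l |\nabla \beta_l|^2$. Hence
\beq \label{Tloc}
\sum_l |\nabla \phi_l|^2 \leq |\nabla u|^2 + \rho\, |v|^2 + \rho \sum_l \Big( |\nabla \sqrt{p_l}|^2 + p_l\, |\nabla \beta_l|^2 \Big) .
\eeq

As~$\rho$ may vanish on an irregular set, we must say in which sense these formulas hold.
Let~$\A$ be the space of all bounded measurable functions~$a$ on~$\{u>0\}$ such that~$ua$, extended by zero,
lies in~$H^1(\R^3)$. For~$a \in \A$ we define on~$\{u>0\}$
\[ \nabla a := u^{-1} \big( \nabla (ua) - a \nabla u \big) \:, \qquad \text{so that} \qquad \int \rho\, |\nabla a|^2 < \infty\:. \]
Every bounded~$a \in H^1_\loc$ with~$u \nabla a \in L^2$ belongs to~$\A$, and the two gradients agree.

\begin{Lemma} \label{lemmachain}
If~$a_1, \ldots, a_m \in \A$ are real and~$G$ is smooth near the closure of the range of~$a=(a_1, \ldots, a_m)$, then
$G(a) \in \A$ and~$\nabla G(a) = G'(a) \cdot \nabla a$.
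\end{Lemma}
\begin{proof} We may assume that~$G \in C^\infty_0(\R^m)$. The function equal to~$t\, G(y/t)$ for~$t>0$ and to zero
for~$t \leq 0$ is Lipschitz on~$\R \times \R^m$ and smooth away from the origin. Its composition with~$(u, ua)$ is~$u\, G(a)$.
This function is therefore in~$H^1$. Its gradient vanishes almost everywhere on~$\{u=0\}$, and on~$\{u>0\}$ it equals
\[ \big(G(a) - G'(a) \cdot a \big) \nabla u + G'(a) \cdot \nabla (ua) = G(a)\, \nabla u + u\, G'(a) \cdot \nabla a\:. \qedhere \]
\end{proof} \noindent
In particular, $\A$ is an algebra in which the Leibniz rule holds. By a {\em{phase}} we mean a
function~$b = b' + \xi \cdot x$ with real~$b' \in \A$ and~$\xi \in \R^3$, and we set~$\nabla b = \nabla b' + \xi$.
Then~$e^{ib} \in \A$. Consequently, smooth periodic functions of finitely many phases lie in~$\A$ and obey the chain rule.
Thus if~$p_l, \zeta \in \A$, the~$p_l$ are bounded away from zero and the~$\beta_l$ are phases, then the
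orbitals~\eqref{ansatz} are in~$H^1$ and satisfy~\eqref{Fv} and~\eqref{Tloc}.

\subsection{Adjusting the Push-Forward Measure} \label{sec13}
The next lemma will be used in both chapters. It says that the identity constraint can be satisfied
as soon as the phases are nearly equidistributed.

\begin{Lemma} \label{lemmaid}
For every~$N \geq 2$ there is~$\delta=\delta(N)>0$ with the following property.
Let~$\int \rho = N$ and~$u \in H^1$. Suppose that
\[ v = \im \big( \overline{z}\, \nabla z \big) + a \cdot \nabla b \:, \]
where~$z \in \A$ has modulus one, $a_1, \ldots, a_n \in \A$ are real and~$b_1, \ldots, b_n$ are phases. Assume that
\beq \label{small}
\sup |a| \leq \delta \qquad \text{and} \qquad
\Big| \frac{1}{N} \int \rho\, e^{i k \cdot b} \Big| \leq \delta \quad \text{for all $k \in \Z^n$ with $0 < |k| \leq \delta^{-1}$}\:.
\eeq
Then~$(\rho, \rho v)$ is represented by a Slater determinant~$\Psi$ with
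\beq \label{Tid}
T[\Psi] \leq W + \int \rho\, |v|^2 + C_N \int \rho\, \big( |\nabla a|^2 + |\nabla b|^2 \big) \:.
\eeq
\end{Lemma}
\begin{proof} We begin with a family of transformations of the torus~$\mathbb{T} = \R^n/2 \pi \Z^n$.
Let~$e_1, \ldots, e_n$ be the standard basis of~$\R^n$, let~$e_N=0$, and set~$k_{lm} = e_l - e_m$ for~$1 \leq l<m \leq N$.
These vectors are non-zero, and no two of them agree up to sign. For~$s = (s_{lm}) \in \C^{N(N-1)/2}$ we define
\[ q_s(t) = \sum_{l<m} \frac{2}{|k_{lm}|^2}\: \re \big( s_{lm}\, e^{-i k_{lm} \cdot t} \big) \:, \qquad
\Theta_s(t) = t + \nabla q_s(t) \:. \]
For a probability measure~$\nu$ on~$\mathbb{T}$ we consider the moments
\[ M_\nu(s)_{lm} = \int_{\mathbb{T}} e^{i k_{lm} \cdot \Theta_s(t)}\, d\nu(t) \:. \]
If~$\nu_0$ is the Haar measure, expanding in~$s$ and integrating by parts gives
\[ M_{\nu_0}(s)_{lm} = |k_{lm}|^2 \int_{\mathbb{T}} q_s(t)\, e^{i k_{lm} \cdot t}\, d\nu_0(t) + O(|s|^2) = s_{lm} + O(|s|^2)\:. \]
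We can thus fix~$r=r(N)>0$ such that
\beq \label{rfix}
|M_{\nu_0}(s) - s| \leq \frac{r}{2} \quad \text{and} \quad \sup_t \|D^2 q_s(t)\| \leq \frac{1}{4}
\qquad \text{whenever $|s| \leq r$}\:.
\eeq
From now on~$|s| \leq r$, and~$\nu$ is the push-forward of~$\rho\, dx/N$ under~$b$.
The Fourier coefficients~$g_k$ of the smooth function~$e^{i k_{lm} \cdot \Theta_s}$ satisfy~$\sum_k |k|\, |g_k| \leq C_N$.
Using~\eqref{small} for the frequencies~$0<|k| \leq \delta^{-1}$, and the inequality~$1 \leq \delta |k|$ for the higher ones,
we find
\beq \label{Mnu}
|M_\nu(s) - M_{\nu_0}(s)| \leq C_N\, \delta\:.
\eeq

Next we transform the Clebsch variables. The symmetric matrix~$J = (D\Theta_s(b))^{-1}$ satisfies~$\|J - \mathbf{1}\| \leq \frac{1}{3}$.
Therefore, the vector
\[ c = \Big( \int \rho\, J \Big)^{-1} \int \rho\, J a \;\in\; \R^n \]
is well-defined, depends continuously on~$s$, and~$|c| \leq 2 \delta$. For~$l=1, \ldots, n$ we set
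\[ \beta_l = \Theta_s(b)_l \:, \qquad p_l = \frac{1}{N} + \big( J (a-c) \big)_l \:, \]
and furthermore
\[ p_N = 1 - \sum_{l=1}^n p_l\:, \qquad \zeta = z\, \exp \Big( i\, c \cdot b - \frac{i}{N} \sum_{l=1}^n \beta_l \Big) . \]
Then~$|p_l - 1/N| \leq C_N \delta$ for all~$l$, so that~$p_l \geq 1/(2N)$ if~$\delta$ is small.
Since~$D\beta = J^{-1} Db$, we have
\[ p \cdot \nabla \beta = \frac{1}{N} \sum_{l=1}^n \nabla \beta_l + (a-c) \cdot \nabla b \:. \]
By~\eqref{Fv}, the orbitals~\eqref{ansatz} have the density~$\rho$ and the velocity~$v$ for every value of~$s$.
Moreover, $|\nabla p| + |\nabla \beta| \leq C_N (|\nabla a| + |\nabla b|)$, and thus~\eqref{Tloc} yields the bound~\eqref{Tid}.

It remains to choose~$s$ such that~\eqref{idc} holds. By the choice of~$c$, the diagonal entries~$\int \rho\, p_l$ are equal to one.
The entries above the diagonal form a continuous function~$G(s)$, and according to~\eqref{Fv},
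\[ G(s)_{lm} = \int \rho\, \sqrt{p_l\, p_m}\: e^{i k_{lm} \cdot \Theta_s(b)} \:, \qquad \text{so that} \qquad
|G(s) - M_\nu(s)| \leq C_N\, \delta \:. \]
In view of~\eqref{rfix} and~\eqref{Mnu}, for sufficiently small~$\delta(N)$ the mapping~$s \mapsto s - G(s)$ takes the closed ball
of radius~$r$ into itself. Brouwer's theorem gives a fixed point, and at this point~$G(s)=0$.
\end{proof}

\subsection{Existence for Three or More Particles}
The number three enters because in an axial gauge, a regular velocity needs only two pairs of Clebsch variables.

\begin{proof}[Proof of Theorem~\ref{thm1}.]
On every line parallel to the $x_3$-axis, both~$w$ and~$\partial_3 w$ are integrable. Hence~$w$ tends to zero along these lines,
and~$|w| \leq [w]_1$. We set
\[ A_1 = \int_{-\infty}^{x_3} w_2(x_1,x_2,t)\, dt\:, \qquad A_2 = -\int_{-\infty}^{x_3} w_1(x_1,x_2,t)\, dt\:, \qquad A_3=0\:. \]
Then~$|A| \leq [w]_0$ and~$|\nabla A| \leq C\, [w]_1$. Since~$w$ is divergence-free, $\curl A = w$.
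It follows that~$v = \nabla \theta + A$ with~$\theta \in H^1_\loc$. As~$u \nabla \theta \in L^2$, the function~$z=e^{i \theta}$
lies in~$\A$.

We fix vectors~$\xi_1, \ldots, \xi_n \in \R^3$ which are linearly independent over the rationals, the first two being
$(1,0,0)$ and~$(0,1,0)$. For~$K>0$ we let
\[ a = K^{-1}\, (A_1, A_2, 0, \ldots, 0) \in \R^n \:, \qquad b_l = K\, \xi_l \cdot x \:, \]
so that~$a \cdot \nabla b = A$. For~$k \in \Z^n \setminus \{0\}$, an integration by parts gives
\[ \Big| \int \rho\, e^{i k \cdot b} \Big| \leq \frac{\|\nabla \rho\|_{L^1}}{K\, |\sum_l k_l\, \xi_l|}
\leq \frac{2 \sqrt{N W}}{K\, |\sum_l k_l\, \xi_l|} \:. \]
Only finitely many~$k$ occur in~\eqref{small}. Hence both conditions hold if we choose
$K^2 = C_N\, (W + [w]_0^2 + [w]_1)$ with a sufficiently large constant. Finally,
\[ \int \rho\, \big( |\nabla a|^2 + |\nabla b|^2 \big) \leq C_N \big( K^{-2}\, [w]_1^2 + K^2 \big) \leq C_N\, K^2 \:, \]
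and Lemma~\ref{lemmaid} gives the result.
\end{proof}

\subsection{Non-Existence for Two Particles} \label{sec15}
It is well known in fluid dynamics that Clebsch variables with a two-dimensional target are constant along vortex lines.
This obstruction persists for functions in~$H^1$.

\begin{Example} (Vortex lines which fill tori) \label{extori} \em
Let~$N=2$, and let~$\rho$ be any smooth and strictly positive density. On a solid torus with its core removed we use the coordinates
\[ x = \big( (2+r \cos t_1) \cos t_2,\; (2+r \cos t_1) \sin t_2,\; r \sin t_1 \big)\:, \qquad 0<r<1\:. \]
We choose a non-zero~$\eta \in C^\infty_0((0,1))$ and identify vector fields with one-forms. The velocity
\[ v = \eta(r)\, \big( dt_1 + \sqrt{2}\, dt_2 \big) \]
is smooth and compactly supported, and thus regular.

Suppose that~$\phi_1, \phi_2 \in H^1$ have the density~$\rho$ and the current~$\rho v$. Then~$\psi = \phi/u$ is in~$H^1_\loc(\R^3, S^3)$, and
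\[ dv = 2 \sum_{l=1}^2 d (\re \psi_l) \wedge d (\im \psi_l) \qquad \text{almost everywhere}\:. \]
On~$S^3$, the two-form on the right is the pull-back of an area form on~$\C P^1$ under the Hopf map.
Hence~$dv$ is the pull-back of this area form under~$P = F/\rho \in H^1_\loc(\R^3, \C P^1)$.

Let~$I$ be a compact interval on which~$\eta' \neq 0$. For~$r \in I$, the form~$dv$ does not vanish, and its kernel is spanned
by~$Y = \sqrt{2}\, \partial_{t_1} - \partial_{t_2}$. As the target is two-dimensional, almost everywhere in this region~$DP$ has rank two
and annihilates~$Y$. We now expand~$P$ in a Fourier series in~$(t_1,t_2)$. Since~$\sqrt{2}$ is irrational, the
equation~$YP=0$ implies that~$P$ depends on~$r$ alone. Then~$DP$ has rank at most one, a contradiction.
Thus no determinant represents~$(\rho, \rho v)$.
\QEDrem \end{Example}

\section{General Currents of Finite Energy} \label{sec2}
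\subsection{Definitions and Statement of Results}
We fix a non-negative function~$h \in C^\infty_0(\R^3)$ with~$h(0)>0$ and~$\int h=1$, and set~$h_t = t^{-3} h(\cdot/t)$.
The {\em{Hardy space}}~$\Ha$ consists of all~$f \in L^1(\R^3)$ for which
\[ \|f\|_{\Ha} = \int \sup_{t>0} |(h_t * f)(x)|\, dx < \infty\:. \]
It is a Banach space on which the Riesz transforms are bounded (see~\cite[Chapter~III]{S2}).
For vector fields the definition is applied to the components. To a pair of integrable functions~$\rho \geq 0$ and~$j$ we associate
\beq \label{Edef}
\boxed{ \quad \E[\rho, j] = \int |\nabla \sqrt{\rho}|^2 + \int \frac{|j|^2}{\rho} + \|\curl j\|_{\Ha} \;\in\; [0, \infty]\:. \quad }
\eeq
Here the derivatives are distributional. Where~$\rho$ vanishes, $|j|^2/\rho$ is read as zero if~$j=0$ and as infinity otherwise.

Apart from wave functions, we also consider {\em{ensembles}}. They are described by trace class
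operators~$0 \leq \gamma \leq 1$ on~$L^2(\R^3)$; those of trace~$N$ are precisely the one-particle density matrices of mixed
$N$-particle states~\cite{Co}. If~$\gamma = \sum_l |\phi_l \rangle \langle \phi_l|$, then the density, current and kinetic energy
of~$\gamma$ are given by~\eqref{orb}. We let~$T_{\text{ens}}[\rho, j]$ be the infimum of the kinetic energy over all ensembles
of finite energy with density~$\rho$ and current~$j$, setting~$\inf \varnothing = \infty$.

The main results of this article are the following.

\begin{Thm} \label{thm2}
Let~$N \geq 2$, and let~$\rho \geq 0$ and~$j$ be integrable with~$\int \rho = N$. The pair~$(\rho, j)$ is represented by an $N$-particle
wave function if and only if
\beq \label{cond}
\sqrt{\rho} \in H^1(\R^3)\:, \qquad \int \frac{|j|^2}{\rho} < \infty \qquad \text{and} \qquad \curl j \in \Ha\:.
\eeq
Every such wave function satisfies~$\E[\rho,j] \leq C\, T[\Psi]$, and there is one for which~$T[\Psi] \leq C_N\, \E[\rho,j]$.
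\end{Thm}

\begin{Thm} \label{thm3}
If~$N \geq 38$, every pair with~$\int \rho = N$ which satisfies~\eqref{cond} is represented by a Slater determinant~$\Psi$
with~$T[\Psi] \leq C_N\, \E[\rho,j]$.
\end{Thm}

\begin{Thm} \label{thm4}
There is a universal constant~$C$ such that for all integrable~$\rho \geq 0$ and~$j$,
\[ \frac{1}{C} \Big( \int \rho^{5/3} + \E[\rho,j] \Big) \leq T_{\text{\rm{ens}}}[\rho, j] \leq C \Big( \int \rho^{5/3} + \E[\rho,j] \Big) . \]
\end{Thm}

We add a few comments on these statements and on earlier work. The assumption~$N \geq 2$ in Theorem~\ref{thm2} cannot be dropped,
because a single orbital has no vorticity where its density is smooth and positive.
For~$N=2$, Theorem~\ref{thm2} applies to the pairs of Example~\ref{extori} with~$u \in H^1$. These pairs are thus represented by
a wave function, although not by a determinant.

The necessity of the first two conditions in~\eqref{cond} is classical. The necessity of the third is a direct
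consequence of the theorem of Coifman, Lions, Meyer and Semmes~\cite{CLMS}. Our contribution is the sufficiency.
The earlier constructions known to us all make assumptions on derivatives of the velocity, and they do not lead to a characterization.
For determinants, these are~\cite{LS} and its extension to spin densities in~\cite{G}.
For ensembles, a construction is given by Tellgren, Kvaal and Helgaker~\cite{TKH}, and upper bounds of semiclassical type are
studied by Csirik, Laestadius and Tellgren~\cite{CLT}. For~$j=0$, the upper bound in Theorem~\ref{thm4}
is due to Lewin, Lieb and Seiringer~\cite{LLS}, and we shall make use of their result.

In order to apply Lemma~\ref{lemmaid}, we need finitely many bounded Clebsch variables for the velocity.
In Section~\ref{sec23} we construct Clebsch variables for the current, without any bound on their size.
In Section~\ref{sec24} we make them bounded and divide by the density. The theorems are proved in Section~\ref{sec25}.

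\subsection{Necessity and a Counter Example}
We use the following form of the result in~\cite{CLMS}: if~$a, b \in H^1(\R^3)$ are real, then
\beq \label{clms}
\|\nabla a \times \nabla b\|_{\Ha} \leq C\, \|\nabla a\|_{L^2}\, \|\nabla b\|_{L^2}\:.
\eeq

\begin{Lemma} \label{lemmanec}
If a wave function or an ensemble has density~$\rho$, current~$j$ and finite kinetic energy~$T$, then~$\E[\rho,j] \leq C\, T$.
\end{Lemma}
\begin{proof} In both cases~\eqref{orb} holds for some~$\phi = (\phi_l) \in H^1(\R^3, \ell^2)$. Namely, for a wave function one takes
the coefficients of~$\sqrt{N}\, \Psi(x, \cdot)$ in an orthonormal basis. Since~$\sum_l \overline{\phi_l}\, \nabla \phi_l = u \nabla u + i j$,
the Schwarz inequality yields
\[ |\nabla u|^2 + \frac{|j|^2}{\rho} \leq \sum_l |\nabla \phi_l|^2 \:. \]
Moreover, $\curl j = 2 \sum_l \nabla (\re \phi_l) \times \nabla (\im \phi_l)$. By~\eqref{clms}, this series converges absolutely in~$\Ha$,
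and its norm is at most~$C\, T$.
\end{proof}

\begin{Example} (An integrable curl is not enough) \em
Let~$\rho$ be smooth and strictly positive with~$u \in H^1$. Let~$\chi$ be a test function supported in~$\{|x|<\frac{1}{2}\}$ which
equals one near the origin. We set
\[ j = \big( 0,\: \chi(x)\, \eta(x_1),\: 0 \big) \qquad \text{with} \qquad
\eta(t) = \begin{cases} 1/|\log t| & \text{if $0<t<\frac{1}{2}$} \\ 0 & \text{if $t \leq 0$}\:. \end{cases} \]
This current is continuous and compactly supported. Hence~$|j|^2/\rho$ is integrable, and so are~$\curl j$ and~$\rho \curl v$.
Near the origin, the third component of~$\curl j$ equals~$\eta'(x_1) \geq 0$. For~$x$ near the origin with~$x_1>0$,
we convolve with~$h_t$, taking for~$t$ a large fixed multiple of~$x_1$. This shows that the maximal function is bounded from below by a
positive multiple of~$1/(x_1 |\log x_1|)$, which is not integrable. By Lemma~\ref{lemmanec},
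no wave function or ensemble of finite energy has this current.
\QEDrem \end{Example}

\subsection{Decomposition into Finitely Many Jacobians} \label{sec23}
It is shown in~\cite{CLMS} that the elements of the Hardy space are infinite sums of products of div-curl type.
For a determinant we need a bound on the number of terms.

\begin{Lemma} \label{lemmajac}
Let~$j \in L^{3/2}(\R^3, \R^3)$ with~$\curl j \in \Ha$. Then there are~$a, b \in H^1_\loc(\R^3, \R^8)$ and~$f \in W^{1,1}_\loc(\R^3)$ with
\beq \label{jab}
j = a \cdot \nabla b + \nabla f \qquad \text{and} \qquad \int \big( |\nabla a|^2 + |\nabla b|^2 \big) \leq C\, \|\curl j\|_{\Ha}\:.
\eeq
\end{Lemma}

The proof combines Lipschitz truncation (see for example~\cite{AF}) with an idea familiar from Nash's embedding theorems:
on top of an oscillating immersion, the equation to be solved becomes algebraic. We rely on two published results.
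\begin{itemize}
\item[(KS)] (Koskela and Saksman~\cite{KS}) If~$A$ is locally integrable and~$\nabla A \in \Ha$, there is a function~$g \geq 0$
with~$\|g\|_{L^1} \leq C\, \|\nabla A\|_{\Ha}$ such that for all~$x,y$ outside a null set,
\beq \label{haj}
|A(x) - A(y)| \leq |x-y|\: \big( g(x) + g(y) \big) \:.
\eeq
\item[(Hi)] (Hirsch~\cite{Hi}) Every compact parallelizable manifold of dimension~$m$ has a smooth immersion into~$\R^{m+1}$.
\end{itemize}

For an open set~$\Omega \subsetneq \R^3$ we write~$d(x) = \dist(x, \R^3 \setminus \Omega)$. We will often use the following elementary fact.
If a locally Lipschitz function on~$\Omega$ is bounded by~$M d$ and its derivative is bounded by~$M$, then its extension by zero
is $M$-Lipschitz on~$\R^3$, and its derivative vanishes almost everywhere outside~$\Omega$.

\begin{Lemma} \label{lemmaimm}
For every open set~$\Omega \subsetneq \R^3$ there is a smooth mapping~$B : \Omega \rightarrow \R^8$ with
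\[ |B| \leq C d\:, \qquad |DB| \leq C\:, \qquad |D^2 B| \leq \frac{C}{d}\:, \qquad |DB\, \xi| \geq |\xi| \quad \text{for all $\xi \in \R^3$}\:. \]
\end{Lemma}
\begin{proof} The three-dimensional torus can be immersed into~$\R^4$. Thus there is a smooth periodic mapping~$\tau : \R^3 \rightarrow \R^4$
with~$|D\tau\, \xi| \geq |\xi|$. For~$m \in \Z$, we mollify the characteristic function of~$\{2^{m-2/3} \leq d \leq 2^{m+2/3}\}$
on a scale which is a small fixed multiple of~$2^m$. This gives a function~$\eta_m$ which is supported in~$\{2^{m-1} < d < 2^{m+1}\}$,
equals one near~$\{2^{m-1/2} \leq d \leq 2^{m+1/2}\}$, and satisfies~$|D^i \eta_m| \leq C\, 2^{-im}$ for~$i \leq 2$. We set
\[ B(x) = \Big( \sum_{m \text{ even}} 2^m\, \eta_m(x)\, \tau(2^{-m} x),\; \sum_{m \text{ odd}} 2^m\, \eta_m(x)\, \tau(2^{-m} x) \Big) . \]
In each of the two sums the terms have disjoint supports, and this gives the upper bounds. Near any point of~$\Omega$, one of the sums
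coincides with~$2^m \tau(2^{-m} x)$ for some~$m$, and this gives the lower bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmajac}.]
We may assume that~$\curl j \neq 0$. Let~$A \in L^{3/2}$ be the divergence-free part of~$j$. Then~$\curl A = \curl j$, and the
entries of~$\nabla A$ are linear combinations of second order Riesz transforms of~$\curl j$. Hence~(KS) gives a function~$g$
with~$\|g\|_{L^1} \leq C\, \|\curl j\|_{\Ha}$. Increasing~$g$ while at most doubling its integral, we can arrange that~$g$ is lower semi-continuous
and equal to infinity on the exceptional null set.

Let~$\sigma \geq 2$ be a parameter. Until it has been fixed, all constants~$C$ are independent of~$\sigma$. The sets
\[ \Omega_k = \{ g > \sigma^{2k} \} \qquad (k \in \Z) \]
are open, have finite measure and decrease as~$k$ increases. We denote their distance functions by~$d_k$.
According to~\eqref{haj}, $A$ is $2 \sigma^{2k}$-Lipschitz on the complement of~$\Omega_k$. Let~$A_k$ be an extension of this restriction
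to~$\R^3$ with the same Lipschitz constant. The difference~$\alpha_k = A_{k+1} - A_k$ vanishes outside~$\Omega_k$, and thus
\beq \label{alphaes}
|\alpha_k| \leq C \sigma^{2k+2}\, d_k \:, \qquad |D \alpha_k| \leq C \sigma^{2k+2}\:.
\eeq
As~$k \rightarrow -\infty$, the derivative of~$A_k$ tends to zero uniformly. As~$k \rightarrow +\infty$,
\[ \|DA - DA_k\|_{L^1} \leq \int_{\Omega_k} \big( |DA| + C g \big) \rightarrow 0 \:. \]
Consequently, in the sense of distributions,
\beq \label{telescope}
\curl \sum_{k=-m}^m \alpha_k \;\longrightarrow\; \curl j \qquad \text{as $m \rightarrow \infty$}\:.
\eeq

We fix~$m$ and first construct the function~$b$. Let~$B_k$ be the mapping of Lemma~\ref{lemmaimm} for~$\Omega_k$, extended by zero, and set
\[ b_k = \sigma^k B_k \:, \qquad b^{(k)} = \sum_{l=-m}^k b_l \:. \]
On~$\Omega_k$, all the summands are smooth, and~$d_l \geq d_k$ for~$l \leq k$. The terms with~$l<k$ contribute at most~$C \sigma^{k-1}$ to the
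derivative. Hence, if~$\sigma$ is sufficiently large, we have on~$\Omega_k$
\[ |Db^{(k)} \xi| \geq \tfrac{1}{2}\, \sigma^k\, |\xi| \:, \qquad |Db^{(k)}| \leq C \sigma^k \:, \qquad |D^2 b^{(k)}| \leq C \sigma^k/d_k\:. \]
Thus the $8 \times 3$-matrix~$R_k = Db^{(k)} \big( (Db^{(k)})^T Db^{(k)} \big)^{-1}$ is defined on~$\Omega_k$ and satisfies
\beq \label{Res}
(R_k\, \xi) \cdot \nabla b^{(k)} = \xi \quad \text{for $\xi \in \R^3$} \:, \qquad |R_k| \leq C \sigma^{-k}\:, \qquad |DR_k| \leq C \sigma^{-k}/d_k\:.
\eeq

We next construct inductively, for~$k=-m, \ldots, m$, functions~$a^{(k)} : \R^3 \rightarrow \R^8$ such that
\beq \label{ind}
a^{(k)} \text{ is $L \sigma^k$-Lipschitz} \qquad \text{and} \qquad
\curl \big( a^{(k)} \cdot \nabla b^{(k)} \big) = \curl \sum_{l=-m}^k \alpha_l \:,
\eeq
where~$L$ is a constant to be chosen. We start from~$a^{(-m-1)} = b^{(-m-1)} = 0$. Suppose that~$a^{(k-1)}$ has been found.
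With the ansatz~$a^{(k)} = a^{(k-1)} + a_k$,
\beq \label{expand}
a^{(k)} \cdot \nabla b^{(k)} = a^{(k-1)} \cdot \nabla b^{(k-1)} + a^{(k-1)} \cdot \nabla b_k + a_k \cdot \nabla b^{(k)}\:.
\eeq
The second term on the right becomes Lipschitz after subtracting a suitable gradient. To see this, we take a Whitney partition of unity~$(\chi_i)$ on~$\Omega_k$
(see~\cite[Chapter~VI, \S 1]{S1}), let~$x_i$ be the centers of the cubes and set~$\tilde{a} = \sum_i a^{(k-1)}(x_i)\, \chi_i$.
This function is smooth on~$\Omega_k$, and
\[ \frac{|\tilde{a} - a^{(k-1)}|}{d_k} + |D \tilde{a}| + d_k\, |D^2 \tilde{a}| \leq C L \sigma^{k-1}\:. \]
On~$\Omega_k$ we write
\beq \label{ek}
a^{(k-1)} \cdot \nabla b_k = \epsilon_k + \nabla (\tilde{a} \cdot b_k) \qquad \text{with} \qquad
\epsilon_k = (a^{(k-1)} - \tilde{a}) \cdot \nabla b_k - b_k \cdot \nabla \tilde{a}\:.
\eeq
The bounds of Lemma~\ref{lemmaimm} imply that
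\beq \label{ekes}
|\epsilon_k| \leq C L \sigma^{2k-1}\, d_k \:, \qquad |D \epsilon_k| \leq C L \sigma^{2k-1}\:.
\eeq
We extend~$\epsilon_k$ and~$\tilde{a} \cdot b_k$ by zero. Since~$\tilde{a}$ is bounded on bounded sets, the function~$\tilde{a} \cdot b_k$ is then
locally Lipschitz, and~\eqref{ek} holds almost everywhere in~$\R^3$. Now we define
\[ a_k = R_k\, (\alpha_k - \epsilon_k) \quad \text{on $\Omega_k$}\:, \qquad a_k = 0 \quad \text{elsewhere}\:. \]
By~\eqref{Res} and~\eqref{ek}, the last two terms in~\eqref{expand} add up to~$\alpha_k$ plus a gradient. This proves the
identity in~\eqref{ind}. Furthermore, \eqref{alphaes}, \eqref{Res} and~\eqref{ekes} show that~$a_k$ is Lipschitz with constant at most
\[ C_0\, \sigma^k \big( \sigma^2 + L/\sigma \big) \:, \]
where~$C_0$ is universal. We fix a universal~$\sigma \geq 2 (1+C_0)$, large enough for~\eqref{Res}, and set~$L = 2 C_0 \sigma^2$.
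Then the Lipschitz constant of~$a^{(k)}$ is at most~$\sigma^k \big( C_0 \sigma^2 + (1+C_0) L/\sigma \big) \leq L \sigma^k$, which closes the induction.

As~$a_k$ and~$b_k$ vanish outside~$\Omega_k$, summing a geometric series gives
\[ |\nabla a^{(m)}| + |\nabla b^{(m)}| \leq C \sum_{k \,:\, \sigma^{2k} < g} \sigma^k \leq C \sqrt{g} \qquad \text{almost everywhere}\:, \]
uniformly in~$m$. Subtracting constants from~$a^{(m)}$ and~$b^{(m)}$ does not affect~\eqref{ind}. After doing so, a subsequence converges
weakly in~$H^1_\loc$ and strongly in~$L^2_\loc$ to functions~$a$ and~$b$ which satisfy the inequality in~\eqref{jab}.
Along this subsequence, $a^{(m)} \cdot \nabla b^{(m)}$ converges to~$a \cdot \nabla b$ as a distribution.
By~\eqref{telescope} and~\eqref{ind}, the locally integrable field~$j - a \cdot \nabla b$ is curl-free. It is therefore the gradient
of a function in~$W^{1,1}_\loc$.
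\end{proof}

\subsection{Bounded Clebsch Variables for the Velocity} \label{sec24}
The functions~$a$ and~$b$ just constructed bear no relation to the density. They may be large where~$\rho$ is small.
The remedy is that the one-form~$a \cdot db + df$ descends to a compact quotient of the Heisenberg group.

\begin{Lemma} \label{lemmabdd}
If~$(\rho, j)$ satisfies~\eqref{cond}, there are real functions~$\hat{a}_l, \hat{b}_l \in \A$, $l=1, \ldots, 36$, such that
\[ \frac{j}{\rho} = \hat{a} \cdot \nabla \hat{b} \quad \text{on $\{\rho>0\}$}\:, \qquad |\hat{a}| \leq C\:, \qquad
\int \rho\, \big( |\nabla \hat{a}|^2 + |\nabla \hat{b}|^2 \big) \leq C\, \E[\rho,j]\:. \]
\end{Lemma}
\begin{proof} On~$\R^8 \times \R^8 \times \R$ with coordinates~$(\mathsf{a}, \mathsf{b}, \mathsf{f})$ we consider the
form~$\vartheta = \mathsf{a} \cdot d\mathsf{b} + d\mathsf{f}$. The transformations
\[ (\mathsf{a}, \mathsf{b}, \mathsf{f}) \mapsto (\mathsf{a} + m,\: \mathsf{b} + m',\: \mathsf{f} - m \cdot \mathsf{b} + m'')
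\qquad (m, m' \in \Z^8,\; m'' \in \Z) \]
form a group which acts freely and properly with compact quotient~$X$. They preserve the coframe~$(d\mathsf{a}, d\mathsf{b}, \vartheta)$.
Thus~$X$ is parallelizable, and by~(Hi) it has an immersion~$(Q_1, \ldots, Q_{18})$ into~$\R^{18}$.
Since the forms~$dQ_i$ span every cotangent space, there are smooth functions~$P_i$ on~$X$ with
\beq \label{thetaPQ}
\vartheta = \sum_{i=1}^{18} P_i\, dQ_i \:.
\eeq
We regard the~$P_i$ and~$Q_i$ as functions on~$\R^{17}$. By compactness of~$X$, they are bounded, and so are the coefficients
of their differentials in the above coframe.

As~$u \in L^6$ and~$j/u \in L^2$, the current is in~$L^{3/2}$. We take~$a$, $b$ and~$f$ from Lemma~\ref{lemmajac} and define for~$k \in \Z$
\[ y_k = \big( 2^{-k} a,\: 2^{-k} b,\: 4^{-k} f \big) \::\: \R^3 \rightarrow \R^{17}\:. \]
This mapping is absolutely continuous on almost every line parallel to a coordinate axis, and it pulls~$\vartheta$ back to~$4^{-k} j$.
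Applying the chain rule on these lines, we find for~$G=P_i$ or~$G=Q_i$ that~$G(y_k) \in W^{1,1}_\loc$ and
\beq \label{Gyk}
|\nabla G(y_k)| \leq C\, 2^{-k} \big( |\nabla a| + |\nabla b| \big) + C\, 4^{-k}\, |j| \:.
\eeq
Moreover, \eqref{thetaPQ} becomes
\beq \label{jk}
j = 4^k \sum_{i=1}^{18} P_i(y_k)\, \nabla Q_i(y_k)\:.
\eeq

We use this formula in the region where~$u$ is of size~$2^k$. Choose~$\chi \in C^\infty_0((\frac{1}{2}, 2))$ with~$\sum_k \chi(2^{-k} t) = 1$
for~$t>0$, and choose~$\tilde{\chi} \in C^\infty_0((\frac{1}{2}, 2))$ equal to one near the support of~$\chi$. For~$i=1, \ldots, 18$ we set
\[ \hat{a}_i = \sum_{k \text{ even}} \chi(2^{-k} u)\: \frac{4^k}{u^2}\: P_i(y_k) \:, \qquad
\hat{b}_i = \sum_{k \text{ even}} \tilde{\chi}(2^{-k} u)\: Q_i(y_k) \:, \]
and we define~$\hat{a}_{18+i}$ and~$\hat{b}_{18+i}$ by the same sums over odd~$k$.
The $k$-th summands vanish outside~$U_k = \{2^{k-1} < u < 2^{k+1}\}$, and these sets are disjoint for~$k$ of equal parity.
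Hence all the functions are bounded by a universal constant.

After multiplication by~$u$, each summand is a product of two bounded functions in~$W^{1,1}_\loc$.
Its gradient vanishes almost everywhere outside~$U_k$. On~$U_k$, according to~\eqref{Gyk}, it is bounded by
\[ C \Big( |\nabla u| + |\nabla a| + |\nabla b| + \frac{|j|}{u} \Big) . \]
The square of this function has integral at most~$C\, \E[\rho,j]$. Therefore, the series for~$u \hat{a}_l$ and~$u \hat{b}_l$ converge in~$H^1$,
and we obtain the asserted estimate. Finally, almost everywhere on the set where~$\chi(2^{-k} u) \neq 0$, the gradients of those components
of~$\hat{b}$ which belong to the parity of~$k$ are equal to~$\nabla Q_i(y_k)$. Thus~\eqref{jk} gives
\[ \hat{a} \cdot \nabla \hat{b} = \sum_k \chi(2^{-k} u)\: \frac{j}{u^2} = \frac{j}{\rho}\:. \qedhere \]
\end{proof}

\subsection{Existence Proofs} \label{sec25}
In this section we write~$\E = \E[\rho,j]$. Note that this functional is homogeneous of degree one in~$(\rho,j)$.

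\begin{proof}[Proof of Theorem~\ref{thm3}.]
The variables of Lemma~\ref{lemmabdd} need not be equidistributed. We correct this at the cost of one more pair.
As~$n = N-1 \geq 37$, we can extend~$\hat{a}$ and~$\hat{b}$ by zeros to functions with values in~$\R^n$, whose last components vanish.
We fix~$\omega \in \R^n$ with rationally independent entries and~$\omega_n=1$. For~$K, \lambda>0$ we set
\[ a = K^{-1} \big( \hat{a} - (\hat{a} \cdot \omega)\, e_n \big) \:, \qquad b = K \big( \hat{b} + \lambda x_1\, \omega \big) \:. \]
Since~$a \cdot \omega = 0$ and~$\hat{b}_n=0$, we have~$a \cdot \nabla b = \hat{a} \cdot \nabla \hat{b} = j/\rho$.
We choose~$K=K(N)$ so large that~$|a| \leq \delta$. For~$k \in \Z^n$ with~$0<|k| \leq \delta^{-1}$, the function~$\rho\, e^{i K k \cdot \hat{b}}$ is a
product of two functions in~$H^1$. Integrating by parts in~$x_1$ and applying the Schwarz inequality, we obtain
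\[ \Big| \int \rho\, e^{i k \cdot b} \Big| \leq \frac{\big\| \partial_1 \big( \rho\, e^{i K k \cdot \hat{b}} \big) \big\|_{L^1}}{K \lambda\, |k \cdot \omega|}
\leq \frac{C_N\, \sqrt{\E}}{\lambda}\:. \]
Thus~\eqref{small} holds for~$\lambda = C_N \sqrt{\E}$ with a sufficiently large constant. With this choice,
$\int \rho\, (|\nabla a|^2 + |\nabla b|^2) \leq C_N\, \E$. We conclude by applying Lemma~\ref{lemmaid} with~$z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}.]
The necessity and the lower bound for~$T[\Psi]$ are contained in Lemma~\ref{lemmanec}. Conversely, assume~\eqref{cond}.
Applied to the pair~$(38 \rho, 38 j)$, Theorem~\ref{thm3} gives $38 N$ orthonormal orbitals of total kinetic energy at most~$C_N\, \E$.
We divide them into $38$ groups of $N$ orbitals, form the corresponding determinants~$\Psi_1, \ldots, \Psi_{38}$ and set
\[ \Psi = \frac{1}{\sqrt{38}}\: \sum_{i=1}^{38} \Psi_i \:. \]
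The functions~$\Psi_i(x, \cdot)$ and~$\nabla_x \Psi_i(x, \cdot)$ lie in the $(N-1)$-fold tensor power of the span of the $i$-th group.
Since~$N \geq 2$, these spaces are mutually orthogonal. Hence~$\Psi$ is normalized, and no mixed terms occur in~\eqref{rjT}.
The density, current and kinetic energy of~$\Psi$ are thus the averages of those of the~$\Psi_i$.
This means that~$\Psi$ represents~$(\rho, j)$ and that~$T[\Psi] \leq C_N\, \E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}.]
The lower bound follows from Lemma~\ref{lemmanec} and the Lieb--Thirring inequality~$\int \rho^{5/3} \leq C \Tr(-\Delta \gamma)$, see~\cite{LT}.

For the upper bound, we may assume that~$\E$ is finite and~$\rho \neq 0$. We multiply~$(\rho, j)$ by the constant which makes the integral of the density
equal to~$38$, apply Theorem~\ref{thm3} and scale back. This gives a unit vector field~$\psi \in \A^{38}$ with
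\[ \rho \sum_l \im \big( \overline{\psi_l}\, \nabla \psi_l \big) = j \qquad \text{and} \qquad \int \rho\, |\nabla \psi|^2 \leq C\, \E\:, \]
where~$C$ is now universal. We set~$\psi=0$ on~$\{\rho=0\}$.

By~\cite[Theorem~3]{LLS}, there is an ensemble~$\gamma_0$ with density~$\rho$ and kinetic energy at most~$C\, (\int \rho^{5/3} + W)$.
Averaging with the complex conjugate, we can arrange that~$\gamma_0 = \sum_i |g_i \rangle \langle g_i|$ with real~$g_i \in H^1$.
Since~$g_i/u \in \A$, the products~$\psi_l\, g_i$ are in~$H^1$. The operator
\[ \gamma = \sum_l \psi_l\, \gamma_0\, \overline{\psi_l} = \sum_{i,l} |\psi_l\, g_i \rangle \langle \psi_l\, g_i| \]
satisfies~$0 \leq \gamma \leq \sum_l |\psi_l|^2 \leq 1$. It has the density~$\rho$ and, the~$g_i$ being real, the current~$j$.
Using that~$\re \sum_l \overline{\psi_l}\, \nabla \psi_l = 0$, its kinetic energy is computed to be
\[ \sum_i \int |\nabla g_i|^2 + \int \rho\, |\nabla \psi|^2 \leq C \Big( \int \rho^{5/3} + \E \Big) . \qedhere \]
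\end{proof}

\subsection{Remarks and Open Problems} \label{sec26}
All four theorems remain true for particles with a fixed number of spin states, provided that~$\rho$ and~$j$ are summed over the spin.
Indeed, the proof of Lemma~\ref{lemmanec} is unchanged, the Lieb--Thirring constant depends only on the number of spin states, and in the
constructions we can give all orbitals the same spin. Example~\ref{extori} concerns orbitals without spin or with equal spins.

Theorems~\ref{thm2} and~\ref{thm4} imply that for~$N \geq 2$, wave functions and ensembles represent the same pairs.
In particular, the set of pairs represented by wave functions is convex, and the currents which are compatible with a given density form
a vector space.

Two questions on determinants are not answered by our results:
\begin{itemize}
\item[(A)] For~$3 \leq N \leq 37$ we have constructed determinants for regular velocities, but not for all pairs satisfying~\eqref{cond}.
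The number~$38$ comes from counting the dimensions of our immersions, and we have no reason to believe that it is optimal.
What is the smallest number for which Theorem~\ref{thm3} holds? By Example~\ref{extori}, it is at least three.
\item[(B)] We have not tracked how the constants in Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} depend on~$N$.
Does the upper bound of Theorem~\ref{thm4} hold for determinants with a prescribed current, uniformly for large~$N$?
\end{itemize}

\end{document}
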